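\documentclass{article}

\usepackage{theorem}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts}

\def\QED{\hfill$\rule{2mm}{3mm}$}
\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}{\QED\par\medskip}

\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}_+}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Universal Families of Polynomial and Analytic Curves\\ for Degree-$k$ Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyata proved that every uniform degree-$k$ oriented matroid, or $(k+2)$-signotope, is represented by points in the plane and finitely many $x$-monotone curves that pairwise cross at most $k$ times. The curves depend on the oriented matroid.

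In this paper, we show that the curves can be fixed in advance. For every $k\ge1$ we construct one set of polynomials such that any $k+1$ points with distinct $x$-coordinates lie on exactly one of their graphs, and such that every degree-$k$ oriented matroid, uniform or not, arises from a suitable point set. In the uniform case the $x$-coordinates of the points can be prescribed arbitrarily. For a single oriented matroid on $n$ elements, degree $4n^2+1$ suffices and degree $\Omega(n^{1/3})$ can be necessary. We also construct a universal family consisting of the solutions of one real-analytic differential equation of order $k+1$.
\end{abstract}

\section{Introduction}
The order type of a planar point set records how the set is divided by lines. Its combinatorial abstraction is an acyclic oriented matroid of rank $3$. Most of these do not come from straight lines, but they have a geometric meaning at two levels. At the finite level, Goodman and Pollack~\cite{GP84} represented each of them by points and finitely many pseudolines. At the global level, Goodman, Pollack, Wenger and Zamfirescu~\cite{GPWZ94} proved that every pseudoline arrangement extends to a topological plane, and that one topological plane contains copies of all arrangements. Thus one can fix a curve through each pair of points of the plane, once and for all, and then obtain every abstract order type by choosing only the points.

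Eli\'a\v{s} and Matou\v{s}ek~\cite{EM13} replaced lines by graphs of polynomials of degree at most $k$. Miyata~\cite{M17} axiomatized the resulting sign patterns as \emph{degree-$k$ oriented matroids}. In the uniform case these are the $(k+2)$-signotopes of Felsner and Weil~\cite{FW01}, that is, the elements of higher Bruhat orders~\cite{Z93}. Miyata's main theorem settles the finite level: every uniform degree-$k$ oriented matroid comes from a $k$-intersecting pseudoconfiguration of points. To our knowledge it has remained the strongest planar representation theorem for general $k$ (see~\cite{B19,BFS23}).

In this paper, we settle the global level for all $k$. Call a family of continuous functions \emph{unisolvent} if any $k+1$ points with distinct $x$-coordinates lie on exactly one graph. Point sets in such a family determine degree-$k$ oriented matroids. The converse cannot be obtained by extending an arbitrary pseudoconfiguration: we show that for every $k\ge3$ some pseudoconfigurations lie in no unisolvent family (Proposition~\ref{prop:noext}). We therefore build the families directly, without using Miyata's theorem.

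Our main result, Theorem~\ref{thm:main}, gives \emph{a single unisolvent family of polynomials in which all degree-$k$ oriented matroids are realized}. Uniform ones are realized with any prescribed $x$-coordinates, and non-uniform ones with any prescribed rational $x$-coordinates. Two members meet at most $k$ times even when multiplicities are counted. The degrees in a universal family are necessarily unbounded (Proposition~\ref{prop:lower}), but degree $4n^2+1$ suffices for one oriented matroid on $n$ elements (Theorem~\ref{thm:single}). Finally, the polynomials of degree at most $k$ are the solutions of $y^{(k+1)}=0$. Theorem~\ref{thm:ode} gives \emph{one real-analytic equation $y^{(k+1)}=F(x,y,\dots,y^{(k)})$} whose solutions form a universal unisolvent family.

\subsection*{Related work}
Unisolvent families were studied by Tornheim~\cite{T50}. For their role in incidence geometry, see~\cite{PS01}. Goodman and Pollack~\cite{GP85} drew finite pseudoline arrangements with polynomial graphs. Snoeyink and Hershberger~\cite{SH91} showed that Levi's enlargement lemma fails for $k$-intersecting curves when $k\ge3$.

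Our construction combines two known tools. The first is the correspondence between signotopes, tilings of cyclic zonotopes and separated set systems~\cite{Z93,RZ94,GaP23}. Step~1 of Section~4 is a self-contained version of it, adapted to our needs. The second is Sylvester's rule of signs. The lower bound on the degree follows the counting method used for sign rank~\cite{AMY17}. The smoothing in Section~5 uses a contraction of the totally nonnegative Grassmannian, in the spirit of~\cite{GKL22}.

\subsection*{Notation}
Throughout, $k\ge1$, $d:=k+1$ and $n\ge k+2$. Zeros of polynomials are counted with multiplicity.
\begin{itemize}[itemsep=0mm,leftmargin=*]
\item $\Pi_m$: the real polynomials of degree at most $m$.
\item $S(v)$: the number of sign changes of a real sequence $v$, zeros being deleted.
\item $K:=\{v\in\R^n\mid S(v)\le k\}$, a closed cone, and $Q:=[-1,1]^n$.
\item $\R^J\subset\R^n$: the vectors supported on $J\subset[n]$.
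\item $s_J(e):=\sign\prod_{j\in J}(e-j)$, and $Ja:=J\cup\{a\}$.
\item $X^0$: the zero set of a sign vector $X$.
\item $\rho_zf\in\Pi_k$: the Hermite interpolant of $f$ at $z\in\R^d$ (nodes may repeat).
\item A \emph{box} is a product of closed intervals, which may be single points.
\end{itemize}

\section{Preliminaries}
We refer to~\cite{BLSWZ99} for oriented matroids. Let $\chi:[n]^{k+2}\to\{+1,-1,0\}$ be alternating. For a $(k+2)$-set $C$, let $\chi[C]$ be the value of $\chi$ on the increasing enumeration of $C$. For $I=\{i_1<\dots<i_d\}$, put $X_I(e):=\chi(i_1,\dots,i_d,e)$. Let $\mathcal X$ be the set of the sign vectors $X_I$.

\begin{defn}(Degree-$k$ oriented matroids)\\
The map $\chi$ is a \emph{degree-$k$ chirotope} if, for every $k$-set $J$ and all $a<b<c$ outside $J$, the triple $(\chi[Jab],\chi[Jac],\chi[Jbc])$ is either $(0,0,0)$ or monotone with at most one zero. If $\chi\not\equiv0$, then $([n],\{\chi,-\chi\})$ is a \emph{degree-$k$ oriented matroid}. It is \emph{uniform} if no $\chi[C]$ vanishes.
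\end{defn}
In the uniform case this is the definition of~\cite{M17}. The non-uniform case is only sketched there, with a condition that, read literally, also admits triples such as $(0,+1,-1)$. Proposition~\ref{prop:easy} shows that these must be excluded.

\begin{lem}\label{lem:pencil}
An alternating map $\chi$ is a degree-$k$ chirotope if and only if for every $k$-set $J$ there is a function $h_J:[n]\setminus J\to\R$ with
\begin{equation}\label{eq:pencil}
X_{Ja}(b)=s_J(b)\,\sign\bigl(h_J(b)-h_J(a)\bigr)\qquad(a,b\notin J).
\end{equation}
In this case, $X_I=X_{I'}$ whenever $X_I$ vanishes on $I'$.
\end{lem}
\begin{proof}
Condition (\ref{eq:pencil}) says that $\chi[Jab]=\sign(h_J(b)-h_J(a))$ for $a<b$. The $13$ permitted triples are exactly those given by the $13$ weak orders on $\{a,b,c\}$. A relation that is a weak order on every triple is a weak order, which proves the equivalence. For the last claim, take $a\in I\setminus I'$, $b\in I'\setminus I$ and $J=I\setminus\{a\}$. Then $h_J(a)=h_J(b)$, so $X_I=X_{Jb}$, and we repeat.
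\end{proof}
If $\chi\not\equiv0$, the lemma shows that the sets $X^0$ ($X\in\mathcal X$) are the hyperplanes of a paving matroid and that the three-term Grassmann--Pl\"ucker conditions hold. So $\chi$ is indeed a chirotope~\cite[Theorem 3.6.2]{BLSWZ99}.

Let $P$ consist of points $(x_e,y_e)$ with $x_1<\dots<x_n$. Suppose that, in a given family of functions, each $d$-set $I$ of these points lies on the graph of exactly one member $f_I$. We say that $P$ \emph{realizes} $\chi$ in the family if
\begin{equation}\label{eq:real}
X_I(e)=\sign\bigl(y_e-f_I(x_e)\bigr)\qquad\text{for all $I$ and $e$.}
\end{equation}
If the $f_I$ are continuous on $\R$ and any two distinct graphs meet at most $k$ times, always transversally, then $P$ and these graphs form a \emph{$k$-intersecting pseudoconfiguration of points}. It is in \emph{general position} if no graph contains $k+2$ of the points.

\begin{thm}(Miyata~\cite{M17})\label{thm:miyata}\\
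Every uniform degree-$k$ chirotope is realized by a $k$-intersecting pseudoconfiguration of points.
\end{thm}

By Descartes' rule, a nonzero polynomial has at most as many positive zeros as its coefficient sequence has sign changes. By Budan's theorem, the substitution $x\mapsto x+a$ with $a\ge0$ does not increase that number of sign changes. The following fact comes from the vanishing of the divided difference of order $k+1$.
\begin{itemize}
\item[(W)] If $q\in\Pi_k$ and $(-1)^iq(t_i)\ge0$ at points $t_1<\dots<t_{k+2}$, then $q=0$.
\end{itemize}

\begin{thm}(Sylvester's rule; see~\cite[Theorems 3.2 and 4.2]{R13})\label{thm:syl}\\
Let $h=c_0+\sum_{i=1}^rc_i(x-a_i)^m$, where $a_1<\dots<a_r$, $m\ge r$, and at least two of $c_0,\dots,c_r$ are nonzero. If $S(c_0,\dots,c_r)\le s$ and $s\equiv m\pmod2$, then $h$ is nonzero and has at least $m-s$ non-real zeros.
\end{thm}

\section{Definition of unisolvent families}
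In this section, we define the global counterpart of a pseudoconfiguration and compare the two notions.

\begin{defn}(Unisolvent families)\\
A set $\cF$ of continuous functions $\R\to\R$ is \emph{unisolvent} if any $k+1$ points with distinct $x$-coordinates lie on the graph of exactly one member. It is \emph{Hermite unisolvent} if its members are smooth and $\rho_z:\cF\to\Pi_k$ is bijective for every $z\in\R^d$.
\end{defn}
The second property implies the first. The next lemma is classical (cf.~\cite{T50}).

\begin{lem}\label{lem:cross}
If two distinct members $f,g$ of a unisolvent family agree at $k$ points, then $f-g$ changes sign at each of them and has no other zero.
\end{lem}
\begin{proof}
There is no other zero, by uniqueness. Suppose that $f>g$ on both sides of a zero $z$, and take $z'<z<z''$ close to $z$. Let $h$ be the member through $(z',g(z'))$, $(z'',f(z''))$ and the other $k-1$ common points. Then $h\ne f,g$. If $h(z)\ge f(z)$, then $h$ meets $f$ in $(z',z]$. Otherwise $h$ meets $g$ in $(z,z'')$. In either case two distinct members have $k+1$ common points.
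\end{proof}

\begin{prop}\label{prop:easy}
In a unisolvent family, every point set with $x_1<\dots<x_n$ realizes a degree-$k$ chirotope.
\end{prop}
\begin{proof}
Define $X_I$ by (\ref{eq:real}) and put $h_J(a):=f_{Ja}(x_n+1)$. Lemma~\ref{lem:cross}, applied to $f_{Jb}$ and $f_{Ja}$, gives (\ref{eq:pencil}). If $a,b$ are consecutive in the set $Jab$, then $s_J(a)=s_J(b)$ and so $X_{Ja}(b)=-X_{Jb}(a)$. Hence the $X_I$ come from an alternating map, and Lemma~\ref{lem:pencil} applies.
\end{proof}

Tangencies between finitely many polynomial graphs can be removed as follows.

\begin{lem}\label{lem:trans}
Let $f_1,\dots,f_m\in\Pi_N$ be distinct, and suppose that each $f_i-f_j$ ($i\ne j$) has at least $N-k$ non-real zeros. Let $0\ne\omega\in\Pi_N$ have only simple zeros. For small generic $\epsilon_i$, the graphs of the $f_i+\epsilon_i\omega$ pairwise meet at most $k$ times, always transversally.
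\end{lem}
\begin{proof}
Non-real zeros persist under small perturbations. Also, $h+t\omega$ has a multiple zero only if $-t$ is a critical value of $h/\omega$ or the value of $h'/\omega'$ at a zero of $\omega$. This excludes finitely many $t$.
\end{proof}

\begin{prop}\label{prop:noext}
For every $k\ge3$ there is a $k$-intersecting pseudoconfiguration in general position whose curves are not contained in any unisolvent family.
\end{prop}
\begin{proof}
Put $w:=x\prod_{i=1}^{k-3}(x+8+i)$, $f_0:=0$ and $f_i:=f_{i-1}+(x+i)(x+i+1)w$ for $i=1,2,3$. Then $f_3=(3x^2+15x+20)w$. So the graphs of $f_0$ and $f_3$ meet in a set $Z$ of only $k-2$ points, one of which is the origin $o$. Let $p_i$ have $x$-coordinate $-i$ and lie on $f_0$ for $i=1,2,5,6$, and on $f_3$ for $i=3,4,7,8$. Then $f_1$ interpolates $Z\cup\{p_1,p_2,p_3\}$, and $f_2$ interpolates $Z\cup\{p_2,p_3,p_4\}$.

Slide the $p_i$ along $f_0$ or $f_3$, one at a time and by small generic amounts, and update $f_1,f_2$. Now $f_0,f_3$ are the only members of $\Pi_k$ through $k+2$ points of $P^+:=Z\cup\{p_1,\dots,p_8\}$, and still $f_0(1)<f_1(1)<f_2(1)<f_3(1)$. Take the points $P:=P^+\setminus\{o\}$ with all their interpolants in $\Pi_k$. Only $f_0$ and $f_3$ pass through $o$. Multiply all ordinates by $(1+x^2)^3$, and apply Lemma~\ref{lem:trans} with $N=k+6$ and with $\omega$ vanishing at the $x$-coordinates of $P^+$. The curves $g_0,g_3$ obtained from $f_0,f_3$ still meet $k-2$ times. In a small disc around $o$, push $g_3$ below $g_0$ over a short interval to the right of $o$. This adds two crossings, so we have a $k$-intersecting pseudoconfiguration in general position.

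Suppose that a unisolvent family $\cF$ contains its curves. Every $(k+2)$-subset of $P^+$ has $k+1$ points in $P$. So $P^+$ realizes in $\cF$ the chirotope that it realized in $\Pi_k$ before the rescaling. Let $g_1,g_2\in\cF$ pass through the points that define $f_1,f_2$. The curves $g_{i-1}$ and $g_i$ share $k$ points of $P^+$. By Lemma~\ref{lem:cross}, their order for $x>0$ is determined by the chirotope. Hence $g_0<g_1<g_2<g_3$ for all $x>0$, a contradiction.
\end{proof}

\section{Polynomial representation theorem for degree-$k$ oriented matroids}
We encode a degree-$k$ chirotope $\chi$ by a $d$-dimensional surface in the cube $Q$, and then read the points of this surface as coefficient vectors of polynomials. A linear map $\pi$ from $\R^n$ to a $d$-dimensional space is \emph{admissible} if $\ker\pi\cap K=\{0\}$.

\begin{defn}(Sheets)\\
A \emph{sheet} is a finite union $M\subset Q$ of boxes such that
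\begin{itemize}[itemsep=0mm]
\item[(S1)] $u-v\in K$ for all $u,v\in M$;
\item[(S2)] $\pi(M)=\pi(Q)$ for every admissible $\pi$.
\end{itemize}
\end{defn}

\subsection*{Step 1: Degree-$k$ oriented matroids determine sheets}
For $X\in\mathcal X$, let $Q(X):=\{v\in Q\mid v_e=-X(e)\text{ for }e\notin X^0\}$.

\begin{lem}\label{lem:sep}
If $X_I\ne X_{I'}$, $u\in Q(X_I)$ and $v\in Q(X_{I'})$, then $u-v\in K$.
\end{lem}
\begin{proof}
Let $C=\{c_1<\dots<c_{k+2}\}$ and $\epsilon_i:=(-1)^{k+2-i}$. We claim that if $\epsilon_iX_I(c_i)\ge0$ for all $i$, then $\chi[C]\ge0$, with equality only if $X_I$ vanishes on $C$. We use induction on $|I\setminus C|$. If $I=C\setminus\{c_i\}$, then $\chi[C]=\epsilon_iX_I(c_i)$ and the claim holds. Otherwise take $a\in I\setminus C$, put $J:=I\setminus\{a\}$, and choose $b\in C\setminus J$ minimizing $|h_J(b)-h_J(a)|$. By (\ref{eq:pencil}), $X_{Jb}(c)\in\{0,X_I(c)\}$ for all $c\in C$. So $\chi[C]\ge0$ by induction. If $\chi[C]=0$, then $X_{Jb}$ vanishes on $C$, and $h_J$ is constant on $C\setminus J$. Thus $X_I=\sigma s_J$ on $C$ for some $\sigma\in\{0,\pm1\}$. Fact (W), applied to $\pm\sigma\prod_{j\in J}(x-j)$, gives $\sigma=0$. This proves the claim.

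Suppose that $u-v\notin K$. Exchanging the roles of $u$ and $v$ if necessary, we find $C$ with $\epsilon_iu_{c_i}<\epsilon_iv_{c_i}$ for all $i$. Then $\epsilon_iX_I(c_i)\ge0\ge\epsilon_iX_{I'}(c_i)$. The claim for $\chi$ and for $-\chi$ shows that $\chi[C]=0$ and that $X_I$ and $X_{I'}$ vanish on $C$. Lemma~\ref{lem:pencil} now gives $X_I=X_{I'}$.
\end{proof}

Fix positive numbers $\beta_1,\dots,\beta_n$ that are linearly independent over $\mathbb Q$. The values of $q\in\Pi_k$ at $k+2$ integers satisfy a linear relation with nonzero rational coefficients. This gives the following.
\begin{itemize}
\item[(G)] If $0\ne q\in\Pi_k$, then $q(e)\in\{0,\pm\beta_e\}$ for at most $k+1$ indices $e$.
\end{itemize}

\begin{prop}\label{prop:sheet}
For any choice of points $c^X\in Q(X)$, $X\in\mathcal X$, there is a sheet containing all of them. If $\chi$ is uniform, then $\bigcup_XQ(X)$ is a sheet.
\end{prop}
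\begin{proof}
For $X\in\mathcal X$ and $q\in\Pi_k$, let $R(X,q)\subset Q(X)$ be the box whose $e$th factor, for $e\in X^0$, is
\[
\{-1\},\quad[-1,c^X_e],\quad\{c^X_e\},\quad[c^X_e,1]\quad\text{or}\quad\{1\},
\]
according as $q(e)<-\beta_e$, $q(e)=-\beta_e$, $|q(e)|<\beta_e$, $q(e)=\beta_e$ or $q(e)>\beta_e$. Let $M$ be the union of these finitely many boxes. It contains $R(X,0)=\{c^X\}$.

By Lemma~\ref{lem:sep}, it suffices to check (S1) for $u\in R(X,q)$ and $v\in R(X,q')$. If $u_e>v_e$, then $q(e)\ge q'(e)$, with equality only if $|q(e)|=\beta_e$. So if $u-v$ alternates strictly on $k+2$ indices, then $q=q'$ by (W), and (G) is violated.

For a $d$-set $I$, consider the $2^d$ polynomials $q$ with $|q(e)|=\beta_e$ on $I$. By (G), the boxes $R(X_I,q)$ are parallel to $\R^I$. Their projections to $\R^I$ tile $[-1,1]^I$. Boxes for different sets $I$ meet in dimension less than $d$. An admissible $\pi$ is injective on $M$ by (S1), so
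\[
\operatorname{vol}\pi(M)\ge2^d\sum_I\bigl|\det(\pi|_{\R^I})\bigr|=\operatorname{vol}\pi(Q).
\]
The equality is the volume formula for zonotopes~\cite{S74}. Since $\pi(M)$ is closed in the convex body $\pi(Q)$, (S2) follows. If $\chi$ is uniform, the $2^d$ boxes for $I$ cover $Q(X_I)$.
\end{proof}

\subsection*{Step 2: Sheets determine unisolvent families of polynomials}
A linear map $Av=\sum_ev_eu_e$ from $\R^n$ to $\R[x]$ is \emph{adapted} to $x_1<\dots<x_n$ if $u_i(x_i)>\sum_{e\ne i}|u_e(x_i)|$ for every $i$.

\begin{lem}\label{lem:adapt}
Let $A$ be adapted, let $X\in\mathcal X$, and let $Y$ be a sign vector that agrees with $X$ outside $X^0$. Then some $c\in Q(X)$ satisfies $\sign(Ac)(x_e)=-Y(e)$ for all $e$.
\end{lem}
\begin{proof}
For $e\notin X^0$ the condition holds on all of $Q(X)$. Fix these coordinates of $c$. By diagonal dominance, the equations $(Ac)(x_e)=0$, $e\in X^0$, form a nonsingular system in the remaining coordinates. Its solution has $|c_e|<1$ on $X^0$, since otherwise the equation at an index maximizing $|c_e|$ would fail. Now replace the right-hand sides by $-\epsilon Y(e)$, with $\epsilon>0$ small.
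\end{proof}

\begin{lem}\label{lem:kernel}
For all $x_1<\dots<x_n$ there are $N$ and an adapted map $A:\R^n\to\Pi_N$ with the following properties.
\begin{itemize}[itemsep=0mm]
\item[(A1)] If $0\ne v\in K$, then $Av$ is nonzero and has at least $N-k$ non-real zeros.
\item[(A2)] If $p$ has degree $j\le k$ and positive leading coefficient, and $S(1,v)\le k-j$, then $p+Av$ has at most $k$ real zeros.
\item[(A3)] $u_e^{(k)}>0$ on $\R$ for every $e$.
\end{itemize}
For $x_i=i$ one can take $N\le4n^2+1$.
\end{lem}
\begin{proof}
Choose $0<\gamma<1/(x_n-x_1)$, and let $\ell_e$ be the tangent line of $\exp(\gamma x)$ at $x_e$. It is a positive multiple of $x-(x_e-1/\gamma)$. With $t:=\gamma(x_i-x_e)\in(-1,1)$ we have
\[
0<\ell_e(x_i)/\ell_i(x_i)=(1+t)\exp(-t)\le\exp(-t^2/4).
\]
So the polynomials $\ell_e^N$ define an adapted map for large $N$. For $x_i=i$ and $\gamma=1/n$, any $N\ge4n^2$ works, since $2\sum_{m\ge1}\exp(-m^2)<1$. Take such an $N\ge2n+k$ with $N\equiv k\pmod2$, and put
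\[
u_e(x):=\ell_e(x)^N+\ell_e(x-\delta)^N.
\]
For small $\delta>0$ the map $A$ is still adapted. Moreover, $Av$ is a combination of $2n$ powers $(x-a_i)^N$, $a_1<\dots<a_{2n}$, whose coefficients have the signs of $v_1,v_1,\dots,v_n,v_n$. Theorem~\ref{thm:syl} gives (A1). In (A2) we may assume that $v\ne0$. The same theorem shows that $(p+Av)^{(j)}$ has at most $k-j$ real zeros, and Rolle's theorem gives (A2). Finally, (A3) holds because $N-k$ is even.
\end{proof}

The set $AM$ is compact, so it has to be completed. Put
\[
B_m:=\{v\in Q\mid S(1,v-v')\le m\text{ for all }v'\in Q\}.
\]
For example, $B_0=\{(1,\dots,1)\}$. Let $\mathcal E$ be the set of all $p+Av$, where $p$ has some degree $j\in\{0,\dots,k\}$ and positive leading coefficient, and $v\in B_{k-j}$.

\begin{prop}\label{prop:family}
If $M$ is a sheet and $A$ is as in Lemma~\ref{lem:kernel}, then $\cF(M,A):=AM\cup\mathcal E\cup(-\mathcal E)$ is Hermite unisolvent.
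\end{prop}
\begin{proof}
\emph{Uniqueness.} Let $p+Av$ and $p'+Av'$ be distinct members, written as in the definition (with $p=0$ for a member of $AM$). We show that their difference has at most $k$ real zeros. If $p=p'$, then $v-v'\in K$, by (S1) or by the definition of $B_m$, and (A1) applies. Otherwise we may assume that $p-p'$ has degree $j$ and positive leading coefficient. By (A2), it suffices to show that $S(1,v-v')\le k-j$.

If $\deg p>j$, then $v$ or $-v$ lies in $B_{k-\deg p}$, so $S(v-v')\le k-j-1$, which suffices. Otherwise $p,p'\in\Pi_j$. Then either the coefficient of $x^j$ in $p$ is positive and $v\in B_{k-j}$, or that in $p'$ is negative and $-v'\in B_{k-j}$. Since $v-v'=(-v')-(-v)$, both cases give the bound.

\emph{Existence.} Let $\rho=\rho_z$ and $r\in\Pi_k$. Choose $v\in Q$ so that the coefficients of $p:=r-\rho Av=\sum p_ix^i$ make $(|p_k|,\dots,|p_0|)$ lexicographically minimal. Note that $\rho(p+Av)=r$. The map $\rho A$ is admissible by (A1). So if $p=0$, then (S2) allows us to take $v\in M$.

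Let $p$ have degree $j\ge0$. Changing the signs of $r,v,p$ if necessary, assume that $p_j>0$. It remains to show that $v\in B_m$, where $m:=k-j$. If not, there are $v'\in Q$ and indices $e_0<\dots<e_m$ on which $v'-v$ has the signs $+,-,+,\dots$. Choose $w\ne0$ supported on these indices with $q:=\rho Aw\in\Pi_j$. This is possible because it imposes only $m$ linear conditions.

The polynomial $q-Aw$ has at least $k+1$ real zeros. Since $S(w)\le m$, (A1) shows that $q\ne0$. Replacing $w$ by $-w$ if necessary, assume that the leading coefficient of $q$ is positive. Then (A2) gives
\[
m+1\ge S(1,-w)>k-\deg q\ge m.
\]
Hence $\deg q=j$, and $w$ has the signs $+,-,+,\dots$ on $e_0,\dots,e_m$. Thus $v+\epsilon w\in Q$ for small $\epsilon>0$. This replaces $p$ by $p-\epsilon q$, contradicting minimality.
\end{proof}

We already obtain a strengthening of Theorem~\ref{thm:miyata}.

\begin{thm}\label{thm:single}
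Every degree-$k$ chirotope on $[n]$ is realized by the points $(1,0),\dots,(n,0)$ in a Hermite unisolvent family of polynomials of degree at most $4n^2+1$. It is also realized by a $k$-intersecting pseudoconfiguration on these points whose curves are graphs of polynomials of degree at most $4n^2+1$.
\end{thm}
\begin{proof}
Take $A$ from Lemma~\ref{lem:kernel}, the points $c^X$ from Lemma~\ref{lem:adapt} with $Y=X$, and $M$ from Proposition~\ref{prop:sheet}. In $\cF(M,A)$ we have $f_I=Ac^{X_I}$, so (\ref{eq:real}) holds. For the second claim, (A1) allows us to apply Lemma~\ref{lem:trans} to the $Ac^X$, with $\omega=\prod_{i=1}^n(x-i)$.
\end{proof}

\subsection*{Step 3: Countably many families fit into one}

\begin{thm}(Polynomial representation theorem)\label{thm:main}\\
For every $k\ge1$ there is a Hermite unisolvent family $\mathcal U\subset\R[x]$ with the following property. Let $\chi$ be a degree-$k$ chirotope on $[n]$, for any $n$, and let $x_1<\dots<x_n$. If $\chi$ is uniform or the $x_i$ are rational, then some points $(x_1,y_1),\dots,(x_n,y_n)$ realize $\chi$ in $\mathcal U$. In particular, the maps realized in $\mathcal U$ are exactly the degree-$k$ chirotopes.
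\end{thm}
\begin{proof}
Being adapted is an open condition on $(x_1,\dots,x_n)$. Hence, for each $n$, countably many maps $A$ from Lemma~\ref{lem:kernel} suffice to serve all increasing $n$-tuples. Pair each of them with the sheet $\bigcup_XQ(X)$ of each uniform $\chi$ on $[n]$. For each non-uniform $\chi$ and each rational tuple, add a pair $(M,A)$ constructed as in the proof of Theorem~\ref{thm:single}. We get a sequence $(M_j,A_j)_{j\ge1}$ such that, in each case of the statement, the points $(x_i,0)$ realize $\chi$ in some $\cF(M_j,A_j)$, with all $f_I$ in $A_jM_j$.

Let $U_j:=A_j(1,\dots,1)$. Let $\mathcal G_j\supset A_jM_j$ consist of the members $p+A_jv$ of $\cF(M_j,A_j)$ with $p\in\Pi_{k-1}$. The other members are the polynomials $\pm(p+U_j)$ with $p\in\Pi_k$ and $p_k>0$. By (A3), $U_j^{(k)}>0$, and $|g^{(k)}|\le U_j^{(k)}$ for $g\in\mathcal G_j$. Define
\[
E_0:=0,\qquad C_j:=E_{j-1}+x^k+U_j,\qquad E_j:=C_j+U_j,
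\]
\[
\mathcal L_0:=\{p\in\Pi_k\mid p_k<1\},\qquad
\mathcal L_j:=\{E_j+p\mid p\in\Pi_k,\ 0<p_k<1\}\quad(j\ge1).
\]
Let $\mathcal U$ be the union of the layers
\[
\mathcal L_0,\quad C_1+\mathcal G_1,\quad\mathcal L_1,\quad C_2+\mathcal G_2,\quad\mathcal L_2,\quad\dots
\]
If $f$ is in a later layer than $g$, then $f^{(k)}>g^{(k)}$ everywhere, so $f-g$ has at most $k$ real zeros. The same bound holds within a layer, by Proposition~\ref{prop:family} or trivially. So each $\rho_z$ is injective on $\mathcal U$.

Let $\theta(f)$ be the coefficient of $x^k$ in $\rho_zf$. It equals $f^{(k)}(\xi)/k!$ for some $\xi$, so $\theta(U_j)>0$. Therefore the intervals
\[
(-\infty,1),\qquad[\theta(C_j-U_j),\theta(C_j+U_j)],\qquad(\theta(E_j),\theta(E_j)+1)\qquad(j\ge1)
\]
cover $\R$. Let $r\in\Pi_k$. If $\theta(r)$ lies in one of the open intervals, then $E_j+r-\rho_zE_j$ lies in the corresponding $\mathcal L_j$ and interpolates $r$. If $\theta(r)$ lies in the $j$th closed interval, take $g\in\cF(M_j,A_j)$ with $\rho_zg=r-\rho_zC_j$. Then $|\theta(g)|\le\theta(U_j)$, which forces $g\in\mathcal G_j$, and $C_j+g$ interpolates $r$.

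Thus $\mathcal U$ is Hermite unisolvent. The required points are $(x_i,C_j(x_i))$. The last assertion follows with Proposition~\ref{prop:easy}.
\end{proof}

No universal family has bounded degree. In fact, the finitely many curves $f_I$ already force large degrees.

\begin{prop}\label{prop:lower}
Let $s\ge k+2$ and $n\ge2s^3$. Suppose that for every uniform degree-$k$ chirotope on $[n]$ there are points and polynomials $f_I\in\Pi_N$ satisfying (\ref{eq:real}). Then $N+2>(s-k-1)/24$.
\end{prop}
\begin{proof}
We use Elekes' grid $[s]\times[2s^2]$. Each of the $s^3$ lines $y=ax+b$, $a\in[s]$, $b\in[s^2]$, contains $s$ grid points. Shear slightly to make the $x$-coordinates distinct, and add generic points to reach $n$ points. Let $\chi$ be the chirotope that they realize in $\Pi_k$. Choose a $d$-set $I_l$ on each line $l$. The vectors $X_{I_l}$ are distinct, and there are $t:=s^3(s-k-1)$ pairs $(l,e)$ with $e\in X_{I_l}^0\setminus I_l$.

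Assign arbitrary signs to these pairs. By Lemmas~\ref{lem:adapt} and~\ref{lem:kernel} and Propositions~\ref{prop:sheet} and~\ref{prop:family}, there is a point set in a unisolvent family in which each such $e$ lies on the assigned side of $f_{I_l}$. Small generic vertical moves, of one point at a time, make its chirotope uniform and preserve the nonzero values.

Now $y_e-f_{I_l}(x_e)$ is an inner product in $\R^{N+2}$ when $f_{I_l}\in\Pi_N$. So the hypothesis implies that $t$ quadratic polynomials in $\nu:=3s^3(N+2)$ variables attain all $2^t$ strict sign patterns. By Warren's theorem~\cite{W68}, they attain at most $(22t/\nu)^\nu$ such patterns if $t\ge\nu$. This is less than $2^t$ for $t\ge8\nu$. Hence $t<8\nu$.
\end{proof}

\section{Analytic representation theorem for degree-$k$ oriented matroids}
A sheet has corners, so the members of $\mathcal U$ need not depend smoothly on the interpolation data. Since $K$ is not convex, we remove the corners by linear contractions instead of averaging.

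In this section we identify $v\in\R^n$ with $\sum v_ex^{e-1}$, so that $\Pi_k=\R^{[d]}$. Let $\pi:\R^n\to\Pi_k$ take the Taylor polynomial at $x=1$. It is admissible by Descartes' rule. Let $\Gr$ be the compact set of $d$-dimensional subspaces contained in $K$. Its neighborhoods are taken to be open sets in the Grassmannian.

\subsection*{Step 1: Sheets can be completed and smoothed}

\begin{lem}\label{lem:complete}
Every sheet $M$ is contained in a finite union $\hM$ of possibly unbounded boxes that satisfies (S1) and that every admissible map sends homeomorphically onto its target space.
\end{lem}
\begin{proof}
For $q\in\Pi_k$ with $|q(e)|\le\beta_e$ for all $e$, let $R(q)$ be the following box. Its $e$th factor is $[-1,1]$ if $q(e)=0$, is $\{\pm1\}$ if $0<\pm q(e)<\beta_e$, and is $\pm[1,\infty)$ if $\pm q(e)=\beta_e$, with matching signs. Thus $R(0)=Q$. Put $\hM:=M\cup\bigcup_{q\ne0}R(q)$. If $u\in R(q)$, $v\in R(q')$ and $u_e>v_e$, then $q(e)\ge q'(e)$, with equality only if $q(e)\in\{0,\pm\beta_e\}$. So (S1) for $\hM$ follows from (W) and (G).

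The map $\pi_0(v):=(\sum_ee^iv_e)_{i=0}^k$ is admissible, because for $v\in K$ some $q\in\Pi_k$ has the signs of $v$ on the support of $v$. Minimize $\sum_e\beta_e\max(|v_e|-1,0)$ on a fiber of $\pi_0$. At a minimizer $v$, some vector $(q(e))_e$ with $q\in\Pi_k$ is a subgradient, which means that $v\in R(q)$. Using (S2) when $q=0$, we get $\pi_0(\hM)=\R^d$. Since $K$ is a closed cone, every admissible map is bi-Lipschitz on $\hM$. So $\hM$ is homeomorphic to $\R^d$. Its image under any admissible map is closed, and is open by invariance of domain.
\end{proof}

\begin{lem}\label{lem:contract}
Let $\cO$ be a neighborhood of $\Gr$, and let $|J|\le k$. There are a neighborhood $\cO'\subset\cO$ of $\Gr$, a number $\eta>0$, and a smooth path $(T_t)_{t\in[0,1]}$ of linear maps of $\R^n$ such that:
\begin{itemize}[itemsep=0mm]
\item[(i)] $T_0=\mathrm{id}$, $T_1$ has rank $d$, and each $T_t$ fixes $\R^J$ pointwise and preserves $\R^{[n]\setminus J}$;
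\item[(ii)] if $\|T-T_t\|\le\eta$ for some $t$, and $W\in\cO'$ contains $\R^J$, then $TW\in\cO$;
\item[(iii)] if $J=\emptyset$, then $T_1=H\pi$, where $H:\Pi_k\to\Pi_k$ is linear and $\det H>0$.
\end{itemize}
\end{lem}
\begin{proof}
By compactness, it suffices to obtain (ii) for $T=T_t$ and $W\in\Gr$.

First let $J=\emptyset$. For $0<s\le1$ put $H_sf(x):=f(1-s+sx)$. By Budan's theorem, $H_s$ maps $\Gr$ into itself. In the basis $(x-1)^i$ it is diagonal with entries $s^i$. Each $W\in\Gr$ is the graph of a linear map $\Pi_k\to\ker\pi$, and these maps are uniformly bounded. So $H_sW$ is the graph of a map of norm $O(s)$. Let $s$ decrease from $1$ to a small value, and then scale the diagonal entries with $i>k$ down to zero. In the second phase all images are close to $\Pi_k\in\Gr$. A smooth parametrization of this path is as required. The argument also works for $k=0$.

For general $J$ and $0\ne u\in\R^{[n]\setminus J}$, the maximum of $S$ on $u+\R^J$ is $|J|+S((s_J(e)u_e)_{e\notin J})$. This is seen by filling the gaps between the nonzero entries of $u$ separately. So, after the sign changes $s_J$, the subspaces $W'\subset\R^{[n]\setminus J}$ with $\R^J\oplus W'\in\Gr$ form the set $\Gr$ for the parameters $n-|J|$ and $k-|J|$. Apply the first case to them.
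\end{proof}

Put $L:=16^n+1$. From now on, $\cO$ is the set of $d$-dimensional subspaces on which $\rho_z$ is injective for all $z\in[1,L]^d$. It is open, and it contains $\Gr$ by Descartes' rule.

\begin{prop}\label{prop:smooth}
Let $\hM$ have the properties in Lemma~\ref{lem:complete}, and let $C\subset\hM$ be finite. There is a smooth map $\sigma:\Pi_k\to\R^n$ such that $C\subset\sigma(\Pi_k)$, the image of $D\sigma(p)$ is in $\cO$ for all $p$, and $\sigma(p)=p$ outside a compact set.
\end{prop}
\begin{proof}
Let $\Gamma\subset\R$ be a finite set containing the coordinates of the points of $C$ and the end points of the factors of the boxes. Put $\Delta(y):=\operatorname{dist}(y,\Gamma)$. The hyperplanes $v_e=\gamma$, $\gamma\in\Gamma$, divide $\R^n$ into relatively open cells. Since $\hM$ is homeomorphic to $\R^d$, it is the union of the closures of its $d$-cells.

Apply Lemma~\ref{lem:contract} to $\cO$ and $\emptyset$ to get a path $T^\infty_t$ and a neighborhood $\cO_0$. For $j=0,\dots,k$ in turn, apply it to $\cO_j$ and all $j$-sets $J$ to get paths $T^J_t$ and a common neighborhood $\cO_{j+1}$. Let $\eta$ be the least of the constants obtained.

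\emph{Flattening near the cells.} Choose $\delta_0>r_0>\delta_1>\dots>r_k>\delta_{k+1}>0$ in this order, each sufficiently small in terms of all earlier data. Let $b_j:\R\to[0,1]$ be smooth, equal to $0$ where $\Delta\le\delta_j/2$ and to $1$ where $\Delta\ge\delta_j$. Let $g_j:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,4n\delta_{j+1}]$ and to $0$ on $[r_j,\infty)$. As $\delta_{j+1}/r_j$ is small, we can make $\sup_r r|g_j'(r)|$ as small as we wish, by letting $g_j$ vary slowly with $\log r$.

The \emph{tube} of a $j$-cell $\tau$ parallel to $\R^J$ consists of the points $v=w+u$ with $w\in\tau$, $\Delta(w_e)\ge\delta_j/2$ for $e\in J$, $u\in\R^{[n]\setminus J}$ and $|u|\le r_j$. The tubes of distinct $j$-cells are closed and disjoint. On them put
\[
\Psi_j(v):=w+T^J_{t(v)}u,\qquad t(v):=g_j(|u|)\prod_{e\in J}b_j(v_e),
\]
and put $\Psi_j(v):=v$ elsewhere. This map is smooth and moves points by $O(r_j)$. Since $|u|\,|\nabla t|$ is small, $D\Psi_j(v)$ is within $\eta$ of $T^J_{t(v)}$ on the tube. Let $\Psi':=\Psi_0\circ\dots\circ\Psi_k$. The maps applied before $\Psi_j$ move points by less than $\delta_{j+1}$ in total. We establish three properties.

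(a) \emph{If $v$ is in the closure of a $d$-cell parallel to $\R^I$, then $D\Psi'(v)\R^I\in\cO_0$.} We start with $\R^I\in\Gr\subset\cO_{k+1}$, and show that $D\Psi_j$ takes the current subspace from $\cO_{j+1}$ into $\cO_j$. This is clear if the current point is in no tube of a $j$-cell. Suppose that it is in the tube of a $j$-cell parallel to $\R^J$, and let $e\in J$. Then the $e$th coordinate had $\Delta>\delta_j/4$ at all earlier stages. Hence $e\in I$. Also, each earlier map locally commuted with translations in direction $e$, because $r_i,\delta_i<\delta_j/4$ for $i>j$. So the current subspace contains $\R^J$, and Lemma~\ref{lem:contract}(ii) applies.

(b) \emph{If $v$ is in a cell of dimension at most $k$, then some $\Psi_j\circ\dots\circ\Psi_k$ maps a neighborhood of $v$ into an affine $d$-plane.} Let $j\in\{0,\dots,k\}$ be least such that at most $j$ coordinates of $v$ have $\Delta\ge2\delta_{j+1}$. By minimality, $j$ coordinates have $\Delta\ge2\delta_j$. When $\Psi_j$ is applied, these have $\Delta>\delta_j$ and the others have $\Delta<3\delta_{j+1}$. So $t=1$ near the current point, and $\Psi_j$ is affine of rank $d$ there.

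(c) \emph{$\Psi'$ fixes $C$ and is the identity near some point of each $d$-cell.} Indeed, every $\Psi_j$ fixes the $0$-cells, and a point having $d$ coordinates with $\Delta>\delta_0$ is in no tube.

\emph{Flattening at infinity.} Put $\Psi_\infty(v):=T^\infty_{g(|v|)}v$. Here $g:[0,\infty)\to[0,1]$ is smooth, $g(|v|)=0$ on an open ball containing the finitely many points in (c), $g(r)=1$ for large $r$, and $\sup_r r|g'(r)|$ is small. Let $\Psi:=\Psi_\infty\circ\Psi'$. Then (a) holds for $\Psi$ with $\cO$ in place of $\cO_0$.

Let $\iota:=(\pi|_{\hM})^{-1}$ and $G:=\pi\circ\Psi\circ\iota:\Pi_k\to\Pi_k$. On the projection of each closed $d$-cell of $\hM$, the map $G$ is the restriction of a smooth map. Its Jacobian there is nonzero by (a), hence positive by (c). Also $G(p)=Hp+O(1)$ by Lemma~\ref{lem:contract}(iii). So $G$ is proper, has degree $1$, and has finite fibers. Its local degree at each point is at least $1$: count the nearby preimages of a nearby value that is attained and avoids the images of the lower-dimensional cells. The local degrees in a fiber add up to $1$, so $G$ is a homeomorphism.

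Put $\sigma:=\Psi\circ\iota\circ G^{-1}$. Then $\pi\sigma=\mathrm{id}$ and $C\subset\sigma(\Pi_k)$. For large $p$ we have $\sigma(p)\in\Pi_k$, and so $\sigma(p)=p$. Near any point of $\hM$, the map $\Psi|_{\hM}$ is a continuous map into an affine $d$-plane followed by a smooth map $\psi$ on that plane. This is clear in a $d$-cell and follows from (b) elsewhere. By (a), the image of $D\psi$ at the corresponding point is in $\cO$. Hence $\pi\psi$ is a local diffeomorphism, and locally $\sigma=\psi\circ(\pi\psi)^{-1}$. This proves the remaining claims.
\end{proof}

\subsection*{Step 2: The smoothed sheets fit into one analytic family}
We use Whitney's approximation theorem with interpolation~\cite{Bu10}, in the following form. Let $\Phi:\R^m\to\R$ be smooth, let $Z\subset\R^m$ have no accumulation point, and let $\varepsilon:\R^m\to(0,\infty)$ be continuous. Then there is a real-analytic $\widetilde\Phi$ that equals $\Phi$ on $Z$ and satisfies $|\partial^\alpha(\widetilde\Phi-\Phi)|<\varepsilon$ for $|\alpha|\le k+1$.

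\begin{thm}(Analytic representation theorem)\label{thm:ode}\\
For every $k\ge1$ there is a real-analytic function $F:\R^{k+2}\to\R$ such that the maximal solutions of
\[
y^{(k+1)}=F(x,y,y',\dots,y^{(k)})
\]
are defined on $\R$ and form a Hermite unisolvent family in which every degree-$k$ chirotope is realized.
\end{thm}
\begin{proof}
Fix $\chi$. The map $A$ with $u_e:=4^{-e^2}x^{e-1}$ is adapted to $x_i:=16^i\in(1,L)$, since $u_e(x_i)/u_i(x_i)=4^{-(e-i)^2}$. Take $c^X$ from Lemma~\ref{lem:adapt} with $Y=X$, a sheet $M$ through these points, and its completion $\hM$. As $A$ is a positive diagonal matrix, Proposition~\ref{prop:smooth} applies to $A\hM$ and $C=\{Ac^X\mid X\in\mathcal X\}$. Change the variable $x$ by the increasing affine map that takes $[1,L]$ to $[0,1]$. We obtain a smooth, compactly supported map $\phi:\Pi_k\to\Pi_{n-1}$ with two properties.
\begin{itemize}[itemsep=0mm]
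\item For all $z\in[0,1]^d$, the map $p\mapsto p+\rho_z\phi(p)$ has invertible derivative everywhere.
\item There are $0<x_1<\dots<x_n<1$ and $p^X\in\Pi_k$ such that $p^X+\phi(p^X)$ has sign $-X(e)$ at $x_e$, for all $X\in\mathcal X$ and all $e$.
\end{itemize}

Enumerate all degree-$k$ chirotopes, and let $\phi_1,\phi_2,\dots$ be the resulting maps. On $\Pi_k\times\R$ put
\[
\Phi(p,x):=p(x)+\sum_{j\ge1}\epsilon_j\,\phi_j\bigl((p-3j)/\epsilon_j\bigr)(x).
\]
We measure polynomials in the norm of $C^k[0,1]$. Choose $\epsilon_j>0$ so small that the $j$th summand has norm at most $1$, and that its support and the parameters $3j+\epsilon_jp^X$ lie in the unit ball around the constant $3j$. These balls are disjoint. Hence, for every $z\in[0,1]^d$, the map $p\mapsto\rho_z\Phi(p,\cdot)$ has invertible derivative and stays within bounded distance of the identity.

The operators $\rho_z$ are uniformly bounded on $C^k[0,1]$, and the derivative of this map is continuous in $(p,z)$. So both properties persist for an analytic approximation $\widetilde\Phi$ as above, if $\varepsilon$ is small enough. We take $Z$ to consist of all pairs $(3j+\epsilon_jp^X,x_e)$, where $p^X$ and $x_e$ belong to the $j$th chirotope. A proper local diffeomorphism of $\R^d$ is a covering, hence a diffeomorphism. Thus the functions $\widetilde\Phi(p,\cdot)$ form a Hermite unisolvent family on $(0,1)$, in which the points $(x_e,3j)$ realize the $j$th chirotope.

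Reparametrize $x$ by an increasing analytic diffeomorphism $\R\to(0,1)$. Then $(x,p)\mapsto(x,\widetilde\Phi,\partial_x\widetilde\Phi,\dots,\partial_x^k\widetilde\Phi)$ is an analytic diffeomorphism onto $\R^{k+2}$. Let $F$ be $\partial_x^{k+1}\widetilde\Phi$ composed with its inverse. The members of the family solve the equation and attain all initial values, so they are exactly its maximal solutions.
\end{proof}

\section{Concluding remarks}
The degree-$k$ oriented matroids are exactly the combinatorial types of finite point sets in one geometry on the plane. This geometry can be chosen polynomial or analytic, but not both. Indeed, suppose that all solutions of an analytic equation as in Theorem~\ref{thm:ode} were polynomials. By Baire's theorem, some derivative $y^{(m)}$ would vanish identically for an open set of initial values, and hence, by analyticity, for all of them. This contradicts Proposition~\ref{prop:lower}.

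We have not determined the least degree needed for all degree-$k$ oriented matroids on $n$ elements. For fixed $k$, Theorem~\ref{thm:single} and Proposition~\ref{prop:lower} place it between $\Omega(n^{1/3})$ and $4n^2+1$.

\end{document}
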